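# A short proof that transfinite asymptotic dimension takes the value ω+1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhu disproved the omega conjecture by constructing a metric space whose transfinite and complementary-finite asymptotic dimensions both equal $\omega+1$. We derive both the upper and the lower bound, for their original space, from one elementary lemma about connected balls. The lemma also shows that no geodesic space and no finitely generated group has transfinite asymptotic dimension $\omega$.

## 1. The theorem and earlier proofs

Let $\mathbb N=\{1,2,\dots\}$, and give $\mathbb R^n$ and $\mathbb Z^n$ the maximum metric. Let
$$X_n=\{x\in\mathbb R^n:\ \text{at most one coordinate of }x\text{ lies outside }n\mathbb Z\}.$$
This is the union of the edges of the cubical grid with vertex set $(n\mathbb Z)^n$. Let $X=\bigsqcup_{n\ge1}X_n$. For $x\in X_l$ and $y\in X_n$ with $l\le n$, pad $x$ with zeros and put
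$$d(x,y)=\max\Big\{\|x-y\|_\infty,\ \sum_{l\le i<n}i\Big\}.$$

**Theorem** (Wu and Zhu [7]). $\operatorname{trasdim}X=\operatorname{coasdim}X=\omega+1$.

Radul [4] introduced $\operatorname{trasdim}$ and realized the values $\omega$ and $\infty$. Satkiewicz's omega conjecture [5] asserted that no value lies between them. The theorem refutes it.

**Earlier proofs.** The lower bound in [7] turns a cover of $X_n$ into a cover of a large solid cube. It applies a connected version of Lebesgue's covering theorem to find a crossing path, and then moves that path into the 1-skeleton. The upper bound uses explicit families of intervals and products, with a parity case distinction. Two results of [6] translate these covering statements into statements about ordinals.

Later papers realize $\omega+k$ [8] and every countable ordinal [9]. Their lower bounds use nested partitions of a cube, each pushed into a skeleton of lower dimension.

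**What is new.** The theorem and the space are Wu and Zhu's. The new step is the following observation: *if balls are connected, one poorly separated family in a cover can be made well separated without adding a family*. The lower bound then follows from $\operatorname{asdim}\mathbb Z^n\ge n$, with no crossing path, partition or passage to a skeleton. The same observation gives the upper bound, for which we only have to specify a set of points.

Thickening the well-separated families and confining a connected set to one member of the remaining family both occur in [7]. Here they are applied to single balls. The cover produced in our upper bound is of the vertex-and-edge type used in [8].

We use no earlier result about $\operatorname{trasdim}$ or $\operatorname{coasdim}$ to prove the theorem. The only inputs are the textbook facts
$$\operatorname{asdim}\mathbb Z^n\ge n,\qquad \operatorname{asdim}\mathbb R^n<\infty. \tag{1}$$
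For completeness, the appendix proves these too.

## 2. Definitions

An **$r$-family** in a metric space is a family of subsets with uniformly bounded diameters, any two of which are at distance at least $r$. We have $\operatorname{asdim}Y\le m$ if, for every $r>0$, the space $Y$ is covered by $m+1$ $r$-families.

**Transfinite asymptotic dimension** [1, 4]. For a collection $M$ of nonempty finite subsets of $\mathbb N$ and $a\in\mathbb N$, put
$$M^a=\{\tau\ne\varnothing:\ a\notin\tau,\ \tau\cup\{a\}\in M\}.$$
Set $\operatorname{Ord}M=0$ if and only if $M=\varnothing$. For $\alpha>0$, set $\operatorname{Ord}M\le\alpha$ if and only if $\operatorname{Ord}M^a<\alpha$ for all $a$. Passing to $M^a$ deletes one element, so induction on the integer $m\geq 0$ gives
$$\operatorname{Ord}M\le m\iff\text{every member of $M$ has at most $m$ elements}. \tag{2}$$
Let $A(Y)$ consist of the nonempty finite sets $\sigma\subset\mathbb N$ such that $Y$ cannot be covered using one $i$-family for each $i\in\sigma$. Then $\operatorname{trasdim}Y=\operatorname{Ord}A(Y)$.

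**Complementary-finite asymptotic dimension** [6]. Only the empty space has $\operatorname{coasdim}=-1$. Let $\lambda$ be zero or a limit ordinal, and let $k\ge0$ be an integer. Then $\operatorname{coasdim}Y\le\lambda+k$ means that, for every $r>0$, some $k+1$ $r$-families leave uncovered a set with $\operatorname{coasdim}<\lambda$. For $\lambda=0$ this is the definition of $\operatorname{asdim}Y\le k$. Thus $\operatorname{coasdim}Y<\omega$ means that $\operatorname{asdim}Y$ is finite.

## 3. The proof

Write $B(y,r)$ for the open ball of radius $r$ about $y$.

**Lemma.** *Let $Y$ be a metric space whose open $r$-balls are connected. Suppose that $m$ $3r$-families leave uncovered a set $Z$ whose connected components are uniformly bounded. Then $Y$ is covered by $m+1$ $r$-families.*

*Proof.* Replace each member of the given families by its open $r$-neighbourhood. This gives $m$ $r$-families. If they do not cover a point $y$, then the connected set $B(y,r)$ lies in $Z$, and hence in one component $C$ of $Z$. So the remaining points are covered by the sets
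$$C^-=\{y\in Y: B(y,r)\subseteq C\}\subseteq C.$$
These form an $r$-family, because the $r$-ball about a point of $C^-$ misses every other component. ∎

**All open balls of $X_n$ are connected.** The $r$-ball about $x$ is $X_n\cap\prod_j I_j$, where $I_j=(x_j-r,x_j+r)$. If every $I_j$ meets $n\mathbb Z$, the vertices in the ball span a connected rectangular grid. Any other point of the ball reaches that grid by moving its one coordinate outside $n\mathbb Z$. If some $I_j$ misses $n\mathbb Z$, then $r\le n/2$ and the ball is a single segment in direction $j$.

We now apply the lemma twice.

**(L)** *There is no $m$ such that, for every $R$, the space $X$ is covered by one $1$-family and $m$ $R$-families.*

*Proof.* Suppose there is such an $m$, and let $n=m+1$. Given $r$, take $R=3r$ and restrict the cover to $X_n$. A connected set covered by a $1$-family lies in one member, since the members cut it into disjoint relatively open sets. So the components left uncovered by the $3r$-families are uniformly bounded.

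The lemma, applied for every $r$, gives $\operatorname{asdim}X_n\le m<n$. This contradicts (1), since $X_n$ contains the rescaled lattice $(n\mathbb Z)^n$. ∎

**(U)** *For every $r\in\mathbb N$, two $r$-families cover all of $X$ except a set of finite asymptotic dimension.*

*Proof.* Let $Y=\bigsqcup_{n\ge3r}X_n$. Its pieces are at least $3r$ apart, so its open $r$-balls are connected.

For $n\ge 3r$, divide each edge of $X_n$ into $\lfloor n/(3r)\rfloor$ equal segments. Their common length $s_n$ lies in $[3r,6r)$, and their endpoints lie in $(s_n\mathbb Z)^n$. Hence all these endpoints, taken as singletons, form one $3r$-family in $Y$. The components of its complement are open segments of length less than $6r$. By the lemma, two $r$-families cover $Y$.

Padding with zeros maps $X\setminus Y$ into $\mathbb R^{3r}$ and changes distances by at most $(3r)^2$. Pulling back covers and using (1) shows that $\operatorname{asdim}(X\setminus Y)$ is finite. ∎

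**Proof of the theorem.** It remains to read off the definitions.

Statement (U) says that $\operatorname{coasdim}X\le\omega+1$. If $\operatorname{coasdim}X\le\omega$, some $1$-family leaves uncovered a set of finite asymptotic dimension, contrary to (L).

Let $A=A(X)$. If $\operatorname{Ord}A\le\omega$, then $\operatorname{Ord}A^1<m$ for some $m\in\mathbb N$. By (2), we have $\{1,R+1,\dots,R+m\}\notin A$ for every $R\in\mathbb N$, again contrary to (L).

Finally, let $a\ne b$. By (U), an $a$-family and a $b$-family leave uncovered a set of asymptotic dimension less than some $m\in\mathbb N$. Any $m$ further scales suffice to cover that set, so every member of $(A^a)^b$ has fewer than $m$ elements. Also $(A^a)^a=\varnothing$. By (2), $\operatorname{Ord}(A^a)^b<\omega$ for all $a,b$. Hence $\operatorname{Ord}A^a\le\omega$ for all $a$, and $\operatorname{Ord}A\le\omega+1$. ∎

## 4. A by-product

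The lower bound used nothing about the grids except their dimensions and the connectedness of their balls. This gives a general statement, which I have not found in the literature.

**Corollary.** *Let $Y$ be a geodesic metric space or a finitely generated group with a word metric. If $\operatorname{trasdim}Y\le\omega$, then $\operatorname{asdim}Y$ is finite. In particular, $\operatorname{trasdim}Y\ne\omega$.*

*Proof.* Since $\operatorname{Ord}A(Y)^2$ is finite, (2) gives an $m$ such that, for every $r$, the space $Y$ is covered by a $2$-family and $m$ $(3r+1)$-families. If $Y$ is a group, replace it by its Cayley graph, and replace each covering set by its closed $\frac12$-neighbourhood.

In both cases we have a geodesic space covered by a $1$-family and $m$ $3r$-families. Its balls are connected, so the lemma applies as in (L) and gives $\operatorname{asdim}Y\le m$. By (2), $\operatorname{trasdim}Y\le m$. ∎

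For example, $\mathbb Z\wr\mathbb Z$ contains every $\mathbb Z^n$ as a subgroup, so its asymptotic dimension is infinite. Zhu and Wu [10] proved that $\operatorname{trasdim}(\mathbb Z\wr\mathbb Z)\le\omega+1$. The corollary shows that their bound is sharp:
$$\operatorname{trasdim}(\mathbb Z\wr\mathbb Z)=\omega+1.$$

## Appendix: the standard facts (1)

Nothing here is new. The second argument is a form of the signed-volume proof of Sperner's lemma (compare [3]), on the triangulation used by Kuhn [2].

**$\operatorname{asdim}\mathbb R^n$ is finite.** Sort the cubes $r(v+[0,1]^n)$, for $v\in\mathbb Z^n$, by the class of $v$ modulo $2$. This covers $\mathbb R^n$ by $2^n$ $r$-families.

**$\operatorname{asdim}\mathbb Z^n\ge n$.** Suppose that $n$ $2$-families cover $\mathbb Z^n$. Choose a base point in each nonempty member, and let $F(v)$ be the base point of a member containing $v$. Then $\|F(v)-v\|_\infty\le D$ for some constant $D$. The vertices of a unit cube meet at most one member of each family, so $F$ takes at most $n$ values on them.

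For $v\in\{0,\dots,L-1\}^n$ and a permutation $\pi$ of $\{1,\dots,n\}$, put $v_0=v$ and $v_j=v_{j-1}+e_{\pi(j)}$. For $G:\{0,\dots,L\}^n\to\mathbb R^n$, define
$$
\begin{aligned}
S(G)&=\sum_{v,\pi}\operatorname{sgn}\pi\,\det\big(G(v_1)-G(v_0),\dots,G(v_n)-G(v_0)\big)\\
&=\sum_{v,\pi}\sum_{j=0}^n(-1)^j\operatorname{sgn}\pi\,\det\big(G(v_0),\dots,\widehat{G(v_j)},\dots,G(v_n)\big),
\end{aligned}
$$
where the hat denotes omission.

Terms with $0<j<n$ cancel in pairs on exchanging $\pi(j)$ and $\pi(j+1)$. The term $(v,\pi,0)$ cancels the term $(v_1,\pi',n)$, where $\pi'=(\pi(2),\dots,\pi(n),\pi(1))$. A term lacks its partner only if its $n$ lattice points all lie in one face of the box. So $S(G)$ depends only on the boundary values of $G$.

Take $G$ to be the identity on the boundary and $F$ in the interior. Then $S(G)=S(\mathrm{id})=n!\,L^n$. In the first sum, however, a unit cube with no boundary vertex contributes $0$, because two of the $n+1$ points $G(v_j)$ coincide. There are only $O(L^{n-1})$ other cubes, and the entries of their determinants are at most $2D+1$ in absolute value. Thus $S(G)=O(L^{n-1})$, a contradiction for large $L$. ∎
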